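\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\core}{core}

\title{Canonical labeling of sparse random graphs:\\ A short proof by counting walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Verbitsky and Zhukovskii proved that, for $p=O(1/n)$, a canonical labeling of the random graph $G(n,p)$ can with high probability be found in time $O(n\log n)$. We give a short proof of this theorem. One exploration argument covers the critical and the supercritical phases together, and the only probabilistic result that it quotes is the Erd\H{o}s--Littlewood--Offord inequality. The argument shows that every vertex of degree at least 3 in the 2-core differs from all other vertices of the 2-core already in the numbers of walks starting at it. A further first moment computation recovers the description, due to the same authors, of the partition that color refinement produces on the 2-core of the complex part.
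\end{abstract}

\section{Introduction}\label{sc:intro}

Let $\cC$ be a class of graphs closed under isomorphism. A \emph{canonical labeling} for $\cC$ numbers the vertices of each $n$-vertex graph in $\cC$ by $1,\ldots,n$ in such a way that isomorphic graphs become equal. For the class of all graphs, the best known algorithm takes quasipolynomial time~\cite{Babai}. Much more can be done for the random graph $G(n,p)$, in which the pairs of $n$ vertices become edges independently with probability $p=p(n)$. Here the task is to find an algorithm that recognizes and canonically labels a class containing $G(n,p)$ \emph{with high probability} (\emph{whp}), that is, with probability $1-o(1)$ as $n\to\infty$.

The first such algorithm, for $p=1/2$, is due to Babai, Erd\H{o}s, and Selkow~\cite{BES}, who showed that \emph{color refinement} (\emph{CR}) whp gives all vertices different colors. Sparser graphs were treated by Bollob\'as~\cite{Bol}, by Czajka and Pandurangan~\cite{CzP}, by Linial and Mosheiff~\cite{LM}, and by Gaudio, R\'acz, and Sridhar~\cite{GRS}. Together, these results cover all $p\le1/2$ with $np\to\infty$. The remaining range contains the phase transition at $p=1/n$. It was settled by Verbitsky and Zhukovskii~\cite{VZ} and, with a polynomial time bound, independently by Anastos, Kwan, and Moore~\cite{AKM}. Our purpose is to give a simple proof of this result in its stronger form.

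\begin{theorem}[\cite{VZ}]\label{thm:CanLab}
For every $p=O(1/n)$, a canonical labeling of $G(n,p)$ can whp be computed in time $O(n\log n)$.
\end{theorem}

Write $\core(G)$ for the \emph{core} (or 2-core) of a graph $G$, that is, its largest subgraph with all degrees at least 2. A \emph{branch vertex} of $G$ is a vertex that has degree at least 3 in $\core(G)$. Let $w_k(x)$ be the number of walks of length $k$ starting at a vertex $x$. We call $u$ and $v$ \emph{walk-equivalent} if $w_k(u)=w_k(v)$ for all $k$. Theorem~\ref{thm:CanLab} follows quickly from the next statement, which makes no reference to an algorithm.

\begin{theorem}\label{thm:walks}
Let $np\le n^{o(1)}$. Then whp no branch vertex of $G(n,p)$ is walk-equivalent to another vertex of the core.
\end{theorem}

Theorem~\ref{thm:walks} also yields the finer result from which Theorem~\ref{thm:CanLab} is deduced in~\cite{VZ}. A connected graph is \emph{complex} if it contains at least two cycles or, equivalently, has more edges than vertices.

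\begin{theorem}[\cite{VZ}]\label{thm:ColRef}
Let $p=O(1/n)$, let $H$ be the union of the complex components of $G(n,p)$, and let $K=\core(H)$. The CR-coloring of $H$ has the following properties.
\begin{enumerate}[\bf 1.]
\item The number of vertices of $K$ whose color is not unique is bounded in probability.
\item Whp, every color class meeting $K$ has at most two vertices.
\item Whp, each of these classes that has two vertices is an orbit of $\aut(H)$, and both of its vertices have degree 2 in $K$.
\end{enumerate}
\end{theorem}

The paper~\cite{VZ} also determines the automorphism group of $K$ taken as a graph in its own right. We do not revisit that result.

\paragraph{Related work.}
Both earlier proofs interpret CR through universal covers, and both depend on the phase of the random graph. The proof in~\cite{VZ} handles the supercritical phases by means of the contiguous models of the giant component~\cite{DKLP,DLP} and switchings. It uses a different argument in the critical phase and then a case analysis for vertices near short cycles. The proof in~\cite{AKM} uses a general theory of CR on randomly perturbed graphs, and it too treats $np$ close to 1 separately.

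Our argument is closest to~\cite{AKM}. The idea of following the vertices that are reached differently by walks from $u$ and from $v$, and of applying a Littlewood--Offord inequality to them, comes from that paper. Our sets $S_k$ are a version of the sets used there, and we claim no novelty for their elementary properties (Claim~\ref{cl:basic}, whose second part is the rule behind zero forcing~\cite{AIM}). In~\cite{AKM}, expansion is used to make these sets grow to size $n^{1-o(1)}$ before anticoncentration is applied. We do not need them to grow at any particular rate, which is why the phase transition plays no role in our proof.

We borrow three further ideas. Anticoncentration bounds are multiplied over successive layers in~\cite{VZ}, where the layers are spheres in the kernel of the contiguous model. Counting the collisions of an exploration is the usual way to show that small balls have at most one cycle; see, e.g.,~\cite{LS}. Finally, the relation between walk counts and stable colorings goes back at least to~\cite{PS}, and walk counts were used to canonize $G(n,1/2)$ in~\cite{VZwalks}.

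\paragraph{Structure of the paper and proof strategy.}
Section~\ref{sc:CR} presents the labeling algorithm and reduces Theorem~\ref{thm:CanLab} to Theorem~\ref{thm:walks}, which is proved in Section~\ref{sc:walks}. Given two vertices $u$ and $v$, we consider the set $S$ of all $x$ such that, for some $k$, the numbers of walks of length $k$ from $u$ to $x$ and from $v$ to $x$ differ. This set can be discovered layer by layer, looking only at pairs of vertices that meet it. The proof consists of three observations.
\begin{itemize}
\item If $u$ is a branch vertex and $v$ lies in the core, then the edges meeting $S$ form a graph with more edges than vertices (Lemma~\ref{lem:dense}).
\item If $S$ is small, this requires three collisions in the exploration, which has probability $o(n^{-2})$ (Lemma~\ref{lem:small}).
\item If $S$ is large, walk-equivalence of $u$ and $v$ imposes one linear equation on the unexposed edges at each layer. The probability that all these equations hold is $o(n^{-2})$ (Lemma~\ref{lem:large}).
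\end{itemize}
A union bound over $u$ and $v$ then applies. Section~\ref{sc:ColRef}, which is not needed for Theorem~\ref{thm:CanLab}, contains the proof of Theorem~\ref{thm:ColRef}.

\section{Color refinement: From branch vertices to canonical labeling}\label{sc:CR}

\subsection{Stable colorings}

Graphs are given by adjacency lists, and $n$ and $m$ stand for the numbers of vertices and edges. A vertex coloring is \emph{stable} if, for any colors $i$ and $j$, all vertices of color $i$ have the same number $d_{ij}$ of neighbors of color $j$. A color is \emph{unique} if only one vertex has it. CR starts with a single color class and splits classes according to the colors of neighbors until the coloring is stable. We use the implementation of Berkholz, Bonsma, and Grohe~\cite{BBG}. In time $O((n+m)\log n)$, it computes the CR-coloring $C\colon V(G)\to\{1,\ldots,n\}$ with canonical color names, meaning that every isomorphism between two input graphs preserves the computed colors.

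\begin{claim}\label{cl:stable}
Let $u$ and $v$ have the same color in a stable coloring of $G$. Then they are walk-equivalent, and if $u$ lies in $\core(G)$, so does $v$.
\end{claim}

\begin{proof}
We have $w_0=1$ and $w_{k+1}(x)=\sum_{y\in N(x)}w_k(y)$, where $N(x)$ is the neighborhood of $x$. By induction, each $w_k$ is constant on color classes. Next, let $X$ be the union of the classes that meet the core. By stability, every vertex of $X$ has at least two neighbors in $X$, so $X$ is contained in the core.
\end{proof}

\subsection{The labeling algorithm}

Let $\cC$ be the class of graphs in which CR gives every branch vertex a unique color. The following lemma is a variant of the classical canonization of trees~\cite{AHU}.

\begin{lemma}\label{lem:alg}
The class $\cC$ can be recognized and canonically labeled in time $O((n+m)\log n)$.
\end{lemma}

\begin{proof}
To test whether $G\in\cC$, compute the CR-coloring $C$, and find the core by repeatedly deleting vertices of degree at most 1. Suppose that $G\in\cC$, and let $G^\circ$ be obtained from $G$ by deleting all edges that meet a uniquely colored vertex. Pruning the leaves of a complex graph leaves more edges than vertices. Hence every complex subgraph of $G$ contains a branch vertex of $G$. Since the branch vertices are isolated in $G^\circ$, each component $Q$ of $G^\circ$ has at most one cycle.

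We choose in $Q$ a sequence of vertices, called its \emph{base}. If $Q$ is a tree, the base is one vertex of the least color. Otherwise, the base is the cycle of $Q$, read from a starting point and in a direction that make its sequence of colors lexicographically least. The \emph{word} of $Q$ is the sequence of colors of its base. List the components in the lexicographic order of their words. Within each component, list the base first and continue by breadth-first search, appending the children of each vertex in the order of their colors. All ties are broken arbitrarily. The label of a vertex is its position in the resulting list.

A least cyclic shift of a word can be found in linear time~\cite{Booth}, and the rest is sorting and graph search. Thus the time bound holds.

The sizes of the color classes, the numbers $d_{ij}$, and the sorted list of words are isomorphism invariants of $G$. It suffices to show that they determine the labeled graph. The word of a component gives the colors and edges of its base. When the search processes a vertex $x$, the colors of all its neighbors in $G^\circ$ are given by the class sizes and the numbers $d_{C(x)j}$. The neighbors already listed are known: they are the parent of $x$, or its two neighbors on the cycle, or none if $x$ is the base of a tree. Therefore, the colors and labels of the children of $x$ are determined. By induction, so is the whole labeled and colored graph $G^\circ$. Finally, a vertex $x$ is adjacent in $G$ to a uniquely colored vertex $y$ exactly when $d_{C(x)C(y)}=1$.
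\end{proof}

\subsection{Derivation of Theorem \ref{thm:CanLab} from Theorem \ref{thm:walks}}\label{ss:derivation}

By Claim~\ref{cl:stable}, a vertex sharing its color with a branch vertex $u$ lies in the core and is walk-equivalent to $u$. Theorem~\ref{thm:walks} therefore shows that whp $G(n,p)\in\cC$. If $p=O(1/n)$, then whp $m=O(n)$ by Chebyshev's inequality, and the algorithm of Lemma~\ref{lem:alg} takes time $O(n\log n)$. \qed

\begin{remark}
The assumption $p=O(1/n)$ served only to bound $m$. For $\ln^5n\le np\le n/2$, all colors are whp unique by~\cite{CzP}. Hence the same algorithm succeeds whp for every $p\le1/2$.
\end{remark}

\section{Walks in the random graph}\label{sc:walks}

\subsection{The difference set of two vertices}

Fix distinct vertices $u$ and $v$ of an $n$-vertex graph $G$ with maximum degree $\Delta$. Let $f_k(x)$ be the number of walks of length $k$ from $u$ to $x$ minus the number of those from $v$ to $x$. Thus $f_0(u)=1$, $f_0(v)=-1$, $f_0$ vanishes elsewhere, and
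\begin{equation}\label{eq:rec}
f_{k+1}(x)=\sum_{y\in N(x)}f_k(y).
\end{equation}
Summing over $x$ gives
\begin{equation}\label{eq:walks}
w_{k+1}(u)-w_{k+1}(v)=\sum_y f_k(y)\deg y=\sum_{xy\in E(G)}\bigl(f_k(x)+f_k(y)\bigr).
\end{equation}
With $S_{-1}=\varnothing$, define
$$
S_k=\{x: f_i(x)\ne0\text{ for some }i\le k\},\qquad L_k=S_k\setminus S_{k-1},\qquad S=\bigcup_{k\ge0}S_k.
$$
We call $S$ the \emph{difference set} and $L_k$ its $k$-th \emph{layer}; a layer may be empty. The Cayley--Hamilton theorem for the adjacency matrix shows that every $f_k$ is a linear combination of $f_0,\ldots,f_{n-1}$, so $S=S_{n-1}$. Let $\Gamma$ be the graph consisting of $S$ and all edges of $G$ that meet $S$, together with their endpoints.

\begin{claim}\label{cl:basic}\hfill
\begin{enumerate}[\bf 1.]
\item For $k\ge1$, every vertex of $L_k$ has a neighbor in $S_{k-1}$. In particular, $|S_k|\le(\Delta+1)|S_{k-1}|$, and every vertex of $S$ is joined to $u$ or $v$ by a path inside $S$.
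\item No vertex outside $S$ has exactly one neighbor in $S$.
\end{enumerate}
\end{claim}

\begin{proof}
Part 1 is immediate from~\eqref{eq:rec}. If $x$ is the only neighbor of $y$ in $S$, then $f_{k+1}(y)=f_k(x)$ for all $k$. This is nonzero for some $k$, so $y\in S$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $u$ is a branch vertex and $v$ lies in the core, then $|E(\Gamma)|>|V(\Gamma)|$.
\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be formed by the edges of the core that meet $S$. A core vertex belonging to $S$ has the same degree in $\Gamma'$ as in the core. Any other vertex $y$ of $\Gamma'$ is a core vertex outside $S$ with a neighbor in $S$. By Claim~\ref{cl:basic}, it has at least two such neighbors. If $x$ is any of them, then the edge $yx$ extends inside $S$ to a path from $y$ to $u$ or $v$. A path with both ends in the core lies in the core, since adding it creates no vertex of degree less than 2. Hence $yx$ is an edge of $\Gamma'$.

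Thus all degrees in $\Gamma'$ are at least 2, and the degree of $u$ is at least 3. It follows that $|E(\Gamma')|>|V(\Gamma')|$. Every vertex of $\Gamma$ is connected in $\Gamma$ to $u$ or $v$, and both belong to $\Gamma'$. So the remaining vertices of $\Gamma$ can be added to $\Gamma'$ one at a time, each with a new edge, and the inequality persists.
\end{proof}

\subsection{Exploring the difference set}

From now on $G=G(n,p)$. In this subsection and the next, we assume that $1/2\le np\le n^{o(1)}$, that $n$ is large, and that the vertices $u\ne v$ are fixed. Set
$$
D=\lceil 6np+2\log_2n\rceil=n^{o(1)},\qquad R=n^{1/8}D^{96}=n^{1/8+o(1)}.
$$
A given vertex has degree at least $D$ with probability at most $(enp/D)^D\le2^{-D}\le n^{-2}$. Hence
\begin{equation}\label{eq:degree}
\bP(\Delta\ge D)\le1/n.
\end{equation}

We expose $G$ in rounds $k=0,\ldots,n-1$. In round $k$, we take the pairs of vertices that meet $L_k$ and have not been queried yet, and we query, one by one in a fixed order, whether they are edges. Let $\cF_k$ denote the history before round $k$. It specifies all edges meeting $S_{k-1}$. By~\eqref{eq:rec}, it therefore determines $f_0,\ldots,f_k$ and $L_k$, so the procedure is well defined. At any moment, conditionally on the past, the unqueried pairs are independent edges with probability $p$. The edges found in all rounds are precisely those of $\Gamma$.

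\begin{lemma}\label{lem:small}
$\bP\bigl(\Delta<D,\ |S|\le R,\ |E(\Gamma)|>|V(\Gamma)|\bigr)\le n^{-9/4+o(1)}$.
\end{lemma}

\begin{proof}
At a given moment, call a vertex \emph{seen} if it is $u$, $v$, or an endpoint of an edge found so far. By Claim~\ref{cl:basic}, all of $L_k$ is seen before round $k$, so every queried pair contains a seen vertex. A query is \emph{internal} if both of its vertices are seen, and a \emph{collision} is an internal query that finds an edge. We start with two seen vertices, and every edge found either adds one seen vertex or is a collision. The number of collisions is thus $|E(\Gamma)|-|V(\Gamma)|+2$, which is at least 3 on the event in question.

On this event, moreover, there are at most $|S|\cdot|V(\Gamma)|\le DR^2$ internal queries. Whether the next query is internal is decided by the past, so each internal query is a collision with conditional probability $p$. The probability of three collisions among the first $DR^2$ internal queries is therefore at most $(DR^2p)^3=n^{-9/4+o(1)}$.
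\end{proof}

\subsection{Distinguishing vertices with a large difference set}

The Erd\H{o}s--Littlewood--Offord inequality~\cite{Erdos} states that, for nonzero reals $a_1,\ldots,a_r$, at most $\binom{r}{\lfloor r/2\rfloor}$ of the $2^r$ subset sums are equal to any given number. We need a standard consequence for biased coins.

\begin{claim}\label{cl:LO}
Let $\xi_1,\ldots,\xi_t$ be independent Bernoulli variables with mean $p\le1/2$, and let $a_1,\ldots,a_t$ be nonzero reals. Then $\bP(\sum_i a_i\xi_i=b)\le(1+tp)^{-1/2}$ for every $b$.
\end{claim}

\begin{proof}
Select each index independently with probability $2p$. Let $\xi_i$ be a fair coin if $i$ is selected, and 0 otherwise. Given that $r$ indices are selected, the probability in question is at most $2^{-r}\binom{r}{\lfloor r/2\rfloor}\le(r+1)^{-1/2}$. Since $r$ has distribution $\mathrm{Bin}(t,2p)$,
$$
\bE\,\frac1{r+1}=\int_0^1\bE(1-z)^r\,dz=\int_0^1(1-2pz)^t\,dz\le\int_0^1\frac{dz}{(1+tpz)^2}=\frac1{1+tp},
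$$
where we used $(1-2pz)^t\le e^{-2tpz}$. Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
$\bP\bigl(\Delta<D,\ |S|>R,\ u\text{ and }v\text{ are walk-equivalent}\bigr)\le n^{-3}$.
\end{lemma}

\begin{proof}
Let $\cE_k$ be the event that $w_{k+1}(u)=w_{k+1}(v)$. Since $f_k$ vanishes outside $S_k$, equality~\eqref{eq:walks} shows that $\cE_k$ is determined by $\cF_{k+1}$. Condition on $\cF_k$, and suppose that $|S_k|\le n/2$. Then there are at least $|L_k|\,n/2$ pairs $xy$ with $x\in L_k$ and $y\notin S_k$. None of them has been queried, and each enters the last sum in~\eqref{eq:walks} with the nonzero coefficient $f_k(x)$. Conditioning also on all other pairs and using Claim~\ref{cl:LO} and $np\ge1/2$, we obtain
$$
\bP(\cE_k\mid\cF_k)\le(1+|L_k|/4)^{-1/2}.
$$
Define $Y_k=\mathbf 1_{\cE_k}\,(1+|L_k|/4)^{1/2}$ if $|S_k|\le n/2$, and $Y_k=1$ otherwise. Then $Y_k$ is determined by $\cF_{k+1}$, and $\bE(Y_k\mid\cF_k)\le1$. Hence $Z=Y_0Y_1\cdots Y_{n-1}$ satisfies $\bE Z\le1$. By Markov's inequality, it is enough to show that $Z\ge n^3$ on the event in the lemma.

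On this event every $\cE_k$ holds, so all $Y_k$ are at least 1. For $j=0,\ldots,48$, put $s_j=n^{1/8}D^{2j}$, so that $2\le s_j\le R$, and let $k_j$ be the least $k$ with $|S_k|>s_j$. By Claim~\ref{cl:basic}, we have $|S_{k_j}|\le Ds_j\le n/2$. As $D\ge3$, for each $j<48$ we get
$$
\prod_{k_j<k\le k_{j+1}}Y_k^2\ \ge\ \frac14\sum_{k_j<k\le k_{j+1}}|L_k|\ =\ \frac{|S_{k_{j+1}}|-|S_{k_j}|}4\ \ge\ \frac{(D^2-D)s_j}4\ \ge\ n^{1/8}.
$$
The product of these 48 inequalities gives $Z^2\ge n^6$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:walks}}

Let $np\ge1/2$. Suppose that $\Delta<D$ and that a branch vertex $u$ is walk-equivalent to a core vertex $v\ne u$. By Lemma~\ref{lem:dense}, the event of Lemma~\ref{lem:small} or that of Lemma~\ref{lem:large} holds for this pair. Taking~\eqref{eq:degree} into account, we see that the theorem fails with probability at most
$$
1/n+n^2\bigl(n^{-9/4+o(1)}+n^{-3}\bigr)=o(1).
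$$

For $np<1/2$, there are whp no branch vertices at all, by the following familiar computation (cf.~\cite[Theorem 5.5]{JLR}). A branch vertex lies in a complex component. Such a component contains a path with two additional edges, each joining an end of the path to a vertex of the path. The expected number of these subgraphs is at most $\sum_kk^2n^kp^{k+1}\le p\sum_kk^22^{-k}=o(1)$. \qed

\medskip

This also completes the proof of Theorem~\ref{thm:CanLab}.

\section{Proof of Theorem \ref{thm:ColRef}}\label{sc:ColRef}

Once the branch vertices have unique colors, a repeated color in $K$ forces two copies of a tree to be attached to the rest of the graph in the same way. We first count such configurations.

\subsection{Bundles of isomorphic trees}

Let $T$ be a tree with two marked vertices $\alpha$ and $\beta$, possibly equal. A \emph{bundle} in $G$ consists of $r$ vertex-disjoint copies of $T$, whose vertices are called \emph{inner}, and of further edges of one of four types. Below, $a$ and $b$ denote vertices that are not inner.
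\begin{enumerate}[\bf (a)]
\item $r=2$, all copies of $\alpha$ are joined to $a$, and all copies of $\beta$ are joined to $b\ne a$.
\item $r=2$, both copies of $\alpha$ are joined to $a$, and the copies of $\beta$ are joined to each other.
\item As in (a), but with $a=b$ and $\alpha\ne\beta$.
\item As in (a), but with $r=3$.
\end{enumerate}
In all cases, we require that no other edge of $G$ meets an inner vertex.

\begin{lemma}\label{lem:bundles}
Let $p=O(1/n)$. Whp $G(n,p)$ has no bundle of type (c) or (d). The expected total number of inner vertices in bundles of types (a) and (b) is $O(1)$.
\end{lemma}

\begin{proof}
Consider bundles of a fixed type with $s$ inner vertices. Such a bundle has $h$ other vertices and $s+g$ edges, where $(h,g)$ equals $(2,2)$, $(1,1)$, $(1,2)$, $(2,3)$ for the types (a), (b), (c), (d), respectively. Put $c=np$ and $\theta=s/(2n)\le1/2$.

Up to isomorphism, there are at most $4^t$ trees on $t$ vertices. As $T$ has at most $s/2$ vertices, there are at most $s^22^s$ choices of the marked tree. The vertices of the bundle can be placed in at most
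$$
n^h\cdot n(n-1)\cdots(n-s+1)\le n^{h+s}e^{-s(s-1)/(2n)}=O\bigl(n^{h+s}e^{-\theta s}\bigr)
$$
ways. The number of pairs that meet an inner vertex is $sn(1-\theta)-s/2$. Exactly $s+g$ prescribed ones must be edges, which has probability $O\bigl(p^{s+g}e^{-c(1-\theta)s}\bigr)$ because $ps=O(1)$. The expected number of bundles is therefore
$$
O\bigl(s^2n^{h-g}\bigr)\cdot\bigl(2ce^{-c(1-\theta)-\theta}\bigr)^s,
$$
uniformly in $s$. Since $ze^{-z}\le1/e$ for all $z$, and $e^{-\theta}/(1-\theta)$ increases on $[0,1/2]$,
$$
2ce^{-c(1-\theta)-\theta}\le\frac{2e^{-1-\theta}}{1-\theta}\le4e^{-3/2}<0.9.
$$
Summing over $s$, we get $O(1/n)$ expected bundles of types (c) and (d), and $O(\sum_ss^30.9^s)=O(1)$ expected inner vertices for types (a) and (b).
\end{proof}

\subsection{Derivation of Theorem \ref{thm:ColRef} from Theorem \ref{thm:walks} and Lemma \ref{lem:bundles}}

Let $C$ be the CR-coloring of $H$. Since $H$ is a union of components of $G(n,p)$, walk counts and core degrees are the same in both graphs. By Theorem~\ref{thm:walks} and Claim~\ref{cl:stable}, we may assume that all branch vertices of $H$ have unique colors. By Lemma~\ref{lem:bundles}, we may also assume that there are no bundles of types (c) and (d).

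Claim~\ref{cl:stable} shows that $V(K)$ is a union of color classes, so $C$ is stable on $K$. For $x\in V(K)$, let $T_x$ be the component of $H-E(K)$ containing $x$, viewed as a tree rooted at $x$. The color of $x$ determines the colors of its children. For any other vertex of $T_x$, the colors of its children are determined by its own color and that of its parent. Hence $C(x)=C(y)$ implies $T_x\cong T_y$.

By a \emph{thread} we mean an oriented path $x_0x_1\ldots x_k$ in $K$ whose ends are branch vertices, possibly with $x_0=x_k$, and whose interior vertices have degree 2 in $K$. Two threads have disjoint interiors unless they are equal or one is the reverse of the other. Every component of $K$ contains a branch vertex, so every vertex of degree 2 in $K$ lies on a thread.

Let $x\in V(K)$ have a color that is not unique. Then $x$ has degree 2 in $K$, and $x=x_i$ for some thread $x_0\ldots x_k$. Let $C(y)=C(x)$. Moving from $y$ in both directions and using stability at each step, we find a thread $y_0\ldots y_k$ with $y_i=y$ and $C(y_j)=C(x_j)$ for all $j$. In particular, $y_0=x_0$ and $y_k=x_k$. Different vertices $y$ give different threads. If two or three of these threads have pairwise disjoint interiors, then their interiors, with the trees $T_z$ attached at all interior vertices $z$, are copies of the same marked tree.

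\medskip\noindent\textit{Part 2.}
Suppose that three vertices have color $C(x)$, and consider their three threads. If $x_0\ne x_k$, none of them is the reverse of another, and we get a bundle of type (d). If $x_0=x_k$, some two of them have disjoint interiors, and we get a bundle of type (c). Both possibilities have been excluded.

\medskip\noindent\textit{Part 1.}
Take $y\ne x$ with $C(y)=C(x)$. If the two threads have disjoint interiors, then $x$ is an inner vertex of a bundle of type (a), as type (c) is excluded. Otherwise $y_j=x_{k-j}$ for all $j$. In this case $x_0=x_k$, $i\ne k/2$, and $C(x_j)=C(x_{k-j})$ for all $j$. Let $\ell=\lceil k/2\rceil-1$. The paths $x_1\ldots x_\ell$ and $x_{k-1}\ldots x_{k-\ell}$, with their attached trees, form a bundle in which $x$ is an inner vertex. It is of type (a) with $b=x_{k/2}$ if $k$ is even, and of type (b) if $k$ is odd. Part 1 now follows from Lemma~\ref{lem:bundles} and Markov's inequality.

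\medskip\noindent\textit{Part 3.}
We have already seen that the vertices in question have degree 2 in $K$. Let $\sigma$ be the permutation of $V(K)$ that swaps the two vertices in every class of size 2 and fixes all others. By stability, the edges between two classes of size at most 2 form an empty graph, a perfect matching, or a complete bipartite graph. Each of these is preserved by $\sigma$, and so is an edge inside a class. Thus $\sigma\in\aut(K)$. Since $T_x\cong T_{\sigma(x)}$ for all $x$, it extends to an automorphism of $H$. As automorphisms of $H$ preserve $C$, every class of size 2 in $K$ is an orbit of $\aut(H)$. \qed

\end{document}
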